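\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
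\newcommand{\hy}{\hat{y}}
\newcommand{\uca}{\overline{\mathcal{C}}}

\begin{document}

\title[Cluster Variables and Semi-invariants of Triple Flags]{Cluster Variables Generate the Semi-invariants of Triple Flags Exactly When $n\leq 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60, 16G20; Secondary 13A50}
\keywords{Semi-invariant Ring, Triple Flag, Cluster Algebra, Upper Cluster Algebra, Hive Quiver, Preprojective Algebra}

\begin{abstract}
Fei identified the semi-invariant ring of the complete triple flag of length $n$ with the upper cluster algebra of an ice hive quiver, and asked whether it always equals the cluster algebra.
We prove that it does if and only if $n\leq 6$.
For every $n\geq 7$ the cluster algebra is not Noetherian, and no other graded seed of full rank has the semi-invariant ring as its cluster algebra.
\end{abstract}

\maketitle

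\section*{Introduction}

A seed of Fomin and Zelevinsky defines two rings: the cluster algebra $\mc{C}$, which is generated by the cluster and coefficient variables, and the upper cluster algebra $\uca\supseteq\mc{C}$, which is an intersection of Laurent rings \cite{BFZ}.
Identifying a ring of invariants with $\uca$ gives coordinate charts.
Identifying it with $\mc{C}$ gives generators as well.
In invariant theory the coefficient variables are not inverted, and we follow this convention.

Let $T_n$ be the quiver with three arms $1\to 2\to\cdots\to n$ sharing their last vertex, and let $\beta_n$ be the dimension vector given by these labels.
The weight spaces of the semi-invariant ring $\SI_{\beta_n}(T_n)$ have the Littlewood-Richardson coefficients as their dimensions \cite{DW}.
The main theorem of \cite{F1} says that
$$\SI_{\beta_n}(T_n)=\uca(\Delta_n,\mc{S}_n),$$
where $\Delta_n$ is the ice hive quiver and $\mc{S}_n$ is a set of determinants.
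Fei verified there that $\uca$ can be replaced by $\mc{C}$ for $n\leq 5$, announced the same for $n=6$, and asked whether this holds for all $n$.
We give the complete answer.

\begin{theorem}[Theorem \ref{T:main}] For $n\geq 2$ the following are equivalent.
\begin{enumerate}
\item $n\leq 6$.
\item $\SI_{\beta_n}(T_n)=\mc{C}(\Delta_n,\mc{S}_n)$.
\item $\mc{C}(\Delta_n,\mc{S}_n)$ is Noetherian.
\item $\SI_{\beta_n}(T_n)$ is integral over $\mc{C}(\Delta_n,\mc{S}_n)$.
\item $\SI_{\beta_n}(T_n)=\mc{C}(\Sigma)$ for some graded seed $\Sigma$ of full rank.
\end{enumerate}
\end{theorem}
\noindent In (5) the seed need not be mutation equivalent to the hive seed.
So for $n\geq 7$ the word ``upper'' cannot be removed from Fei's theorem, even by changing the graded seed to another one of full rank.
A single explicit semi-invariant is responsible for this.

\begin{theorem}[Theorems \ref{T:obstruction} and \ref{T:nonnoeth}] Let $n\geq 7$.
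There is a semi-invariant $z$, of weight $\omega_2+\omega_{n-2}$ on each flag, which is not integral over $\mc{C}(\Sigma)$ for any graded seed $\Sigma$ of full rank with $\mc{C}(\Sigma)\subseteq\SI_{\beta_n}(T_n)\subseteq\uca(\Sigma)$.
On the other hand, multiplication by $z$ preserves a nonzero ideal of $\mc{C}(\Delta_n,\mc{S}_n)$.
\end{theorem}

The element $z$ comes from a cycle of type $\tilde{A}$ running along the boundary of the hive.
We show that all the seeds $\Sigma$ above have the same coefficient variables and the same volume form.
It follows that the constant term of a semi-invariant does not depend on the seed.
For $n\geq 7$, classical invariant theory shows that a cluster variable on the same face of the weight cone as $z$ would be a linear function of $z$.
The constant terms of $z$ and $z^2$ rule this out.

The case $n=6$ has infinitely many cluster variables and needs another method.
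We do not know of a printed proof of the equality announced in \cite{F1}, so we give one, which uses no computer.
It rests on the tubular structure of the preprojective algebra of type $A_5$ found by Geiss, Leclerc and Schr\"oer \cite{GLS1}.
The key point is that no simple module lies in a tube of rank one or two.

Once the coefficients are inverted, the two algebras agree for all $n$ (see \cite{IOS}).
Bucher, Machacek and Shapiro showed that such an equality can be lost when the coefficients are not inverted \cite{BMS}.
Fei's theorem was extended to other quivers in \cite{F2,FW} and to simply-laced groups in \cite{F3}, in each case for upper cluster algebras.
In the last family, Fei showed by an example that the containment can be strict.
We add a short argument that it is strict in all types $D$ and $E$ (Proposition \ref{P:DE}).
The results closest to our construction are the loop elements of \cite{SZ,MSW} and the example in \cite[Section 9.2]{F1}, whose non-reachable vector is the ${\sf g}$-vector of our $z$ for $n=6$.

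The sections are arranged as follows.
In Section \ref{S:setup}, we fix the setting.
In Section \ref{S:CT}, we prove the invariance of the constant term.
In Section \ref{S:loop}, we construct $z$.
In Section \ref{S:large}, we treat $n\geq 7$.
In Section \ref{S:six}, we treat $n=6$ and finish the proof of the main theorem.
In Section \ref{S:DE}, we discuss the other simply-laced types.

\subsection*{Notations and Conventions}
We work over an algebraically closed field $k$ of characteristic zero.
Cluster algebras are $k$-algebras.
A \emph{cluster variable} is always mutable, and frozen variables are called \emph{coefficients}.
We write $\hom$ for $\dim\Hom$, and $D$ for the $k$-dual.

\section{Triple Flags and Graded Seeds} \label{S:setup}
\subsection{The Hive Seed}
Let $G=\SL_n$, let $U$ be its upper unitriangular subgroup, and let $\mc{A}=G/U$.
The ring $k[\mc{A}]=\bigoplus_\lambda k[\mc{A}]_\lambda$ is a domain graded by the dominant weights, and each piece is an irreducible $G$-module.
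For the fundamental weight $\omega_i$, the piece $k[\mc{A}]_{\omega_i}$ is spanned by the $i\times i$ minors in the first $i$ columns.
Taking invariants on one arm of $T_n$ gives $k[\mc{A}]$ (see \cite{DW,FW}), so
$$R:=\SI_{\beta_n}(T_n)=k[\mc{A}^3]^G=\bigoplus_{\lambda,\mu,\nu}R_{\lambda,\mu,\nu}.$$
We call the triple $(\lambda,\mu,\nu)$ the \emph{weight}.
The ring $R$ is a finitely generated UFD whose units are the nonzero scalars.

The vertices of $\Delta_n$ are the triples $(i,j,l)$ of integers in $[0,n-1]$ with sum $n$.
A vertex is frozen if one of its entries is zero.
The arrows go in the three directions
$$(-1,1,0),\qquad (0,-1,1),\qquad (1,0,-1),$$
and arrows between frozen vertices are omitted.
For $A=gU$, let $A_i$ be the wedge product of the first $i$ columns of $g$.
The set $\mc{S}_n$ consists of the functions
$$x_{i,j,l}(A,B,C)=\pm A_i\wedge B_j\wedge C_l$$
with the signs of \cite{F1}. Their weights are $(\omega_i,\omega_j,\omega_l)$, where $\omega_0=0$.
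We put $\mc{C}_n:=\mc{C}(\Delta_n,\mc{S}_n)$.

\begin{theorem}[{\cite[Sections 6 and 8]{F1}}] \label{T:Fei}
The exchange matrix of $\Delta_n$ has full rank, the weights of $\mc{S}_n$ span a lattice of rank $3(n-1)$, and $R=\uca(\Delta_n,\mc{S}_n)$.
If $n\leq 5$, then $R=\mc{C}_n$.
\end{theorem}

The \emph{size} of a weight $(\lambda,\mu,\nu)$ is the sum of all the coordinates of $\lambda,\mu,\nu$ in the basis of fundamental weights.

\begin{lemma} \label{L:size} A non-constant homogeneous element of $R$ has size at least $2$.
It has size $2$ if and only if it is a scalar multiple of one of the $3(n-1)$ coefficients in $\mc{S}_n$.
\end{lemma}

\begin{proof} A nontrivial irreducible module has no invariants, so at least two of $\lambda,\mu,\nu$ are nonzero.
A weight of size $2$ is therefore a permutation of some $(\omega_i,\omega_j,0)$.
By Schur's lemma its weight space is one-dimensional if $i+j=n$, and is zero otherwise.
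\end{proof}

\subsection{Graded Cluster Structures}
Let $\Sigma=(B,\by)$ be a seed of geometric type, with cluster variables $y_1,\dots,y_p$ and coefficients $y_{p+1},\dots,y_q$.
Here $B$ is a $p\times q$ integer matrix with skew-symmetrizable principal part.
We put
$$\mc{L}_{\by}:=k[y_1^{\pm1},\dots,y_p^{\pm1},y_{p+1},\dots,y_q].$$
By definition $\uca(\Sigma)$ is the intersection of these rings over all seeds mutation equivalent to $\Sigma$.
It contains $\mc{C}(\Sigma)$ by the Laurent phenomenon.

\begin{definition} A seed $\Sigma$ in the quotient field of $R$ is \emph{graded} if all the $y_v$ and all the exchange binomials are homogeneous.
It is of \emph{full rank} if $B$ has rank $p$.
A \emph{graded cluster structure} on $R$ is a graded seed of full rank such that
$$\mc{C}(\Sigma)\subseteq R\subseteq\uca(\Sigma).$$
\end{definition}

\noindent The last condition holds whenever $R$ equals $\mc{C}(\Sigma)$ or $\uca(\Sigma)$.
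Mutation preserves the grading and the rank \cite{BFZ}, so it takes graded cluster structures to graded cluster structures.
The hive seed is an example, and we denote its extended cluster by $\bx$.

\section{The Constant Term} \label{S:CT}
Throughout this section $\Sigma=(B,\by)$ is a graded cluster structure on $R$.
The first lemma is essentially in \cite{GLS4}.

\begin{lemma} \label{L:prime} Every cluster variable of $\Sigma$ is a prime element of $R$.
\end{lemma}

\begin{proof} Suppose that $y_u=dd'$ in $R$.
Then $d$ is a unit of $\mc{L}_{\by}$, so $d=c\prod_{v\leq p}y_v^{m_v}$ with $c\in k^*$.
Write the exchange relation at $v$ as $y_vy_v'=P_v$.
Since $B$ has no zero row, $P_v$ is a sum of two distinct monomials.
As $d\in\mc{L}_{\mu_v(\by)}$, this forces $m_v\geq 0$.
The same applies to $d'$, so $d$ or $d'$ is a scalar.
Thus $y_u$ is irreducible in the UFD $R$.
\end{proof}

Let $\Omega_{\by}=d\log y_1\wedge\cdots\wedge d\log y_q$.
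Since $P_u$ does not involve $y_u$, the mutation at $u$ only changes the sign of this form.

\begin{proposition} \label{P:volume} The coefficients of $\Sigma$ are, up to scalars and order, those of $\mc{S}_n$.
Moreover, $\Omega_{\by}$ is a scalar multiple of $\Omega_{\bx}$.
\end{proposition}

\begin{proof} Let $h_{\by}$ be the product of the coefficients of $\Sigma$.
We have $\mc{L}_{\by}=R[y_1^{-1},\dots,y_p^{-1}]$, and $h_{\by}\Omega_{\by}$ has neither zeros nor poles on this open subset of $\op{Spec}R$.
By Lemma \ref{L:prime}, the prime divisors outside it are the $\{y_u=0\}$ with $u\leq p$.
The cluster variables of $\mu_u(\by)$ are primes not associated to $y_u$.
So the generic point of $\{y_u=0\}$ lies in $\op{Spec}\mc{L}_{\mu_u(\by)}$.
Hence $h_{\by}\Omega_{\by}$ has order zero along every prime divisor of $\op{Spec}R$.

The same holds for $h_{\bx}\Omega_{\bx}$.
The ratio of the two forms is then a unit of $R$, that is,
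\begin{equation} \label{eq:volume} h_{\by}\Omega_{\by}=c\,h_{\bx}\Omega_{\bx}\quad\text{for some } c\in k^*.\end{equation}
Both $\Omega_{\by}$ and $\Omega_{\bx}$ are invariant under the torus which defines the grading.
So $h_{\by}$ and $h_{\bx}$ have the same weight, and its size is $6(n-1)$.

Let $\boldsymbol{\sigma}$ be the matrix whose rows are the weights of the $y_v$.
It has rank $3(n-1)$ because $R\subseteq\mc{L}_{\by}$, and $B\boldsymbol{\sigma}=0$ because $\Sigma$ is graded.
Since $B$ has rank $p$, we get $q-p\geq 3(n-1)$.
By Lemma \ref{L:size}, there are exactly $3(n-1)$ coefficients and each has size $2$.
They are pairwise non-proportional, so the same lemma gives the first claim.
The second then follows from \eqref{eq:volume}.
\end{proof}

Let $k[\mathbf{f}]$ be the polynomial ring in the coefficients of $\mc{S}_n$.
We expand $g\in R$ as a Laurent polynomial in $y_1,\dots,y_p$ over $k[\mathbf{f}]$, and denote its constant term by $\ct_\Sigma(g)\in k[\mathbf{f}]$.
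The invariance of constant terms under mutation is familiar from mirror symmetry \cite{ACGK}.
We need it for seeds which may not be related by mutations, and use the standard residue argument.

\begin{proposition} \label{P:ct} The map $\ct_\Sigma$ does not depend on $\Sigma$.
\end{proposition}

\begin{proof} For a Laurent polynomial $g$ in all of $\by$, let $\CT_{\by}(g)\in k$ be its constant term.
The coefficient of a monomial $\mathbf{f}^a$ in $\ct_\Sigma(g)$ is $\CT_{\by}(g\mathbf{f}^{-a})$.
So it is enough to show that $\CT_{\by}(g)=\CT_{\bx}(g)$ whenever $g$ is a Laurent polynomial in both $\by$ and $\bx$.

Put $c=\CT_{\by}(g)$. The form $\by^m\Omega_{\by}$ is exact for every $m\neq 0$, so $(g-c)\Omega_{\by}$ is the differential of a rational form.
By Proposition \ref{P:volume}, so is $(g-c)\Omega_{\bx}$.
This means that
$$g-c=\sum_v x_v\frac{\partial\eta_v}{\partial x_v}\quad\text{for some }\eta_v\in k(\bx).$$
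We number the variables and embed $k(\bx)$ in the field $k((x_1))\cdots((x_q))$ of iterated Laurent series.
There each $x_v\partial/\partial x_v$ acts term by term, so the right side has no constant term.
Hence $\CT_{\bx}(g)=c$.
\end{proof}

\noindent From now on we write $\ct$ for $\ct_\Sigma$.

\section{A Loop Element in the Hive} \label{S:loop}
\subsection{Affine Cycles}
In this subsection $(\Delta,\bx)$ is any seed mutation equivalent to the hive seed.
For a mutable vertex $t$, we put $\hy_t=\prod_{s\to t}x_s/\prod_{t\to s}x_s$.
Under the mutation at $v$ we have \cite{FZ}
\begin{equation} \label{eq:exchange} x_vx_v'=(1+\hy_v)\prod_{v\to t}x_t,\qquad \hy_v'=\hy_v^{-1},\end{equation}
and for $t\neq v$,
\begin{equation} \label{eq:ymut} \hy_t'=\begin{cases} \hy_t(1+\hy_v)^m & \text{if there are $m\geq 0$ arrows } t\to v,\\ \hy_t\hy_v^m(1+\hy_v)^{-m} & \text{if there are $m\geq 0$ arrows } v\to t.\end{cases}\end{equation}
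For a Laurent polynomial $g$, let $\ord_w g$ be the least exponent of $x_w$ in $g$.
This extends to a valuation on $k(\bx)$.
It is unchanged by a mutation at $v\neq w$, because the exchange binomial is not divisible by $x_w$.

\begin{definition} An \emph{affine cycle} is a full subquiver $\Gamma$ of $\Delta$ on mutable vertices which is not an oriented cycle, and whose underlying graph is a cycle. A double arrow is allowed as a cycle of length two.
A set $S$ of vertices of $\Gamma$ is \emph{closed} if it contains the tail of every arrow of $\Gamma$ whose head it contains.
Let $\iota(t)$ be the number of arrows of $\Gamma$ ending at $t$. We define
$$F_\Gamma=\sum_{S\text{ closed}}\ \prod_{t\in S}\hy_t,\qquad
z_\Gamma=F_\Gamma\prod_{t\in\Gamma}x_t^{\iota(t)-1}\prod_{w\notin\Gamma}x_w^{-\ord_wF_\Gamma}.$$
\end{definition}

\noindent This is the element attached to the core of an annulus \cite{SZ,MSW}.
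The exact powers of the coefficients matter to us, so we prove the properties we need.

\begin{lemma} \label{L:moves} Let $v$ be a vertex of an affine cycle $\Gamma$.
\begin{enumerate}
\item If $u\to v\to w$ in $\Gamma$, let $\Gamma'$ be the full subquiver of $\mu_v(\Delta)$ on the vertices of $\Gamma$ other than $v$.
\item If $v$ is a source of $\Gamma$, let $\Gamma'$ be the full subquiver of $\mu_v(\Delta)$ on the vertices of $\Gamma$.
\end{enumerate}
In both cases $\Gamma'$ is an affine cycle and $z_{\Gamma'}=z_\Gamma$.
\end{lemma}

\begin{proof} (1). The quiver $\Gamma'$ is obtained by replacing the path $u\to v\to w$ with an arrow $u\to w$.
We group the closed sets of $\Gamma$ by their intersections with $\Gamma'$.
The vertices $u,v,w$ contribute $1$ if $u\notin S$.
They contribute $\hy_u(1+\hy_v)=\hy_u'$ if $u\in S$ and $w\notin S$, and $\hy_u\hy_v\hy_w=\hy_u'\hy_w'$ if $w\in S$.
So $F_{\Gamma'}=F_\Gamma$.
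The numbers $\iota(t)$ do not change, and $\iota(v)=1$.
Finally, among the vertices of $\Gamma'$ the variable $x_v'$ occurs only in $\hy_u'$ and $\hy_w'$, with exponents $1$ and $-1$.
Since $w\in S$ implies $u\in S$, we have $\ord_vF_{\Gamma'}=0$ in the new seed.

(2). The quiver $\Gamma'$ is obtained by reversing the two arrows at $v$.
Fix a closed set $S_0$ of $\Gamma\setminus\{v\}$, and let $m\in\{0,1,2\}$ be the number of arrows from $v$ to $S_0$.
By \eqref{eq:ymut}, the sets $S_0$ and $S_0\cup\{v\}$, when closed, contribute $\prod_{t\in S_0}\hy_t$ times the following factors.
$$\begin{array}{c|ccc} & m=0 & m=1 & m=2\\ \hline
F_\Gamma & 1+\hy_v & \hy_v & \hy_v\\
F_{\Gamma'} & 1 & \hy_v/(1+\hy_v) & \hy_v/(1+\hy_v)\end{array}$$
So $F_{\Gamma'}=F_\Gamma/(1+\hy_v)$.
The number $\iota(v)$ goes from $0$ to $2$, and each arrow $v\to t$ of $\Gamma$ lowers $\iota(t)$ by one.
By \eqref{eq:exchange}, the ratio $z_{\Gamma'}/z_\Gamma$ is a Laurent monomial in the $x_w$ with $w\notin\Gamma$.
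It equals $1$, since $\ord_wz_\Gamma=\ord_wz_{\Gamma'}=0$ for all such $w$.
\end{proof}

\begin{proposition} \label{P:ideal} For every affine cycle $\Gamma$, we have $z_\Gamma\in R$, and there is a nonzero ideal $I$ of $\mc{C}_n$ with $z_\Gamma I\subseteq I$.
\end{proposition}

\begin{proof} Suppose that $\Gamma$ has more than two vertices.
If move (1) of Lemma \ref{L:moves} is not available, then the orientation is alternating, and one move (2) makes it available.
So we may assume that $\Gamma$ is a double arrow.

Mutating alternately at its two vertices, in both directions, we get cluster variables $\xi_r$ for $r\in\mb{Z}$.
They are numbered so that one seed has $\xi_r$ at the source $u$ and $\xi_{r+1}$ at the sink $v$ of the double arrow.
By Lemma \ref{L:moves}.(2), all these seeds give the same $z_\Gamma$.

Fix $r$. Below, a monomial means a monomial with non-negative exponents in the $x_w$ with $w\notin\Gamma$.
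The exchange relation at $u$ is $\xi_r\xi_{r+2}=a\xi_{r+1}^2+b$ with coprime monomials $a,b$, and $\hy_u=b/(a\xi_{r+1}^2)$.
Since $F_\Gamma=1+\hy_u+\hy_u\hy_v$, we have
$$z_\Gamma\xi_r\xi_{r+1}=m_1\xi_{r+1}^2+m_2+m_3\xi_r^2$$
for monomials $m_1,m_2,m_3$ with $m_2/m_1=b/a$.
So $(m_1,m_2)=(da,db)$ for a monomial $d$, and
$$z_\Gamma\xi_{r+1}=d\,\xi_{r+2}+m_3\xi_r.$$
We take $I$ to be the ideal generated by all the $\xi_r$.
In particular $z_\Gamma\xi_0$ and $z_\Gamma\xi_1$ lie in $R$.
As $\xi_0$ and $\xi_1$ are non-associated primes, $z_\Gamma\in R$.
\end{proof}

\subsection{The Cycle along the Boundary}
Let $n\geq 6$, and let $\rho(i,j,l)=(l,i,j)$ be the rotation of $\Delta_n$.
For $s\in\mb{Z}/3$ we put
$$a_s=\rho^s(1,n-3,2),\qquad b_s=\rho^s(1,2,n-3).$$
Let $\Gamma$ be the full subquiver of $\Delta_n$ on the mutable vertices having exactly one entry equal to $1$.
It consists of the path
$$a_0=(1,n-3,2)\to(1,n-4,3)\to\cdots\to(1,2,n-3)=b_0,$$
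its two rotations, and the three arrows $a_{s+1}\to b_s$.
So $\Gamma$ is an affine cycle with sources $a_s$ and sinks $b_s$.
We put $z:=z_\Gamma$ and
$$f_+=x_{0,n-2,2}\,x_{2,0,n-2}\,x_{n-2,2,0},\qquad f_-=x_{0,2,n-2}\,x_{n-2,0,2}\,x_{2,n-2,0}.$$

\begin{lemma} \label{L:z} Let $m=\prod_s x_{b_s}/x_{a_s}$. Then $z=f_+mF_\Gamma$.
It is homogeneous of weight $(\omega,\omega,\omega)$, where $\omega=\omega_2+\omega_{n-2}$, and
$$\ct(z^2)\neq\ct(z)^2.$$
\end{lemma}

\begin{proof} At a vertex $(1,j,l)$ we have
$$\hy_{(1,j,l)}=\frac{x_{0,j,l+1}\;x_{1,j+1,l-1}\;x_{2,j-1,l}}{x_{0,j+1,l}\;x_{1,j-1,l+1}\;x_{2,j,l-1}}.$$
The product of the $\hy_t$ along the path from $a_0$ to $(1,j,l)$ telescopes to
\begin{equation} \label{eq:telescope}
\frac{x_{0,j,l+1}\;x_{2,j-1,l}\;x_{1,n-2,1}\;x_{a_0}}{x_{0,n-2,2}\;x_{b_2}\;x_{1,j,l}\;x_{1,j-1,l+1}}.\end{equation}
A closed set $S$ meets each of the three paths in an initial segment.
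The only variables outside $\Gamma$ in the denominator of \eqref{eq:telescope} are $x_{0,n-2,2}$ and, if $j=2$, also $x_{1,1,n-2}$.
If $j=2$, then $b_0\in S$, so $a_1\in S$.
The segment starting at $a_1$ then has $x_{\rho(1,n-2,1)}=x_{1,1,n-2}$ in its numerator.
Hence $\ord_wF_\Gamma=-1$ for the three factors of $f_+$, and $\ord_wF_\Gamma=0$ for all other $w\notin\Gamma$.
This proves that $z=f_+mF_\Gamma$.

The $\hy_t$ have weight zero.
So does $m$, because each coordinate of the $a_s$, and of the $b_s$, runs through $1,2,n-3$.
Thus $z$ has the weight of $f_+$, which is $(\omega,\omega,\omega)$.

By \eqref{eq:telescope}, $\prod_{t\in\Gamma}\hy_t=f_-/(f_+m^2)$.
So the empty set and the whole of $\Gamma$ contribute the terms $f_+m$ and $f_-m^{-1}$ to $z$.
Therefore $z_1=z-\ct(z)$ contains these two terms, and all its terms have positive integer coefficients.
It follows that $\ct(z^2)-\ct(z)^2=\ct(z_1^2)$ contains $f_+f_-$ with a positive coefficient.
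\end{proof}

\section{When $n\geq 7$} \label{S:large}
\subsection{A Face of the Weight Cone}
Let $\Phi$ be the set of weights whose three members lie in $\mb{N}\omega_2+\mb{N}\omega_{n-2}$, and let $R_\Phi=\bigoplus_{\sigma\in\Phi}R_\sigma$.
A sum of two triples of dominant weights lies in $\Phi$ if and only if both do.
So the projection $\varrho:R\to R_\Phi$ along the other weight spaces is a ring homomorphism.
The coefficients lying in $R_\Phi$ are the six factors $f_1,\dots,f_6$ of $f_+f_-$.

\begin{proposition} \label{P:face} If $n\geq 7$, then $R_\Phi$ is the polynomial ring $k[f_1,\dots,f_6,z]$.
\end{proposition}

\begin{proof} Let $W=\Hom(k^2,k^n)\times\Hom(k^n,k^2)$.
For $g\in G$, let $P$ be the first two columns of $g$, and let $Q$ be the last two rows of $g^{-1}$. Then $QP=0$.
The $2\times 2$ minors of $P$ and of $Q$ generate $k[W]^{\SL_2\times\SL_2}$.
As functions of $g$ they span $k[\mc{A}]_{\omega_2}$ and $k[\mc{A}]_{\omega_{n-2}}$.
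We thus get a $G$-equivariant surjection
$$\big(k[W]/(QP)\big)^{\SL_2\times\SL_2}\twoheadrightarrow\bigoplus_{a,b\geq 0}k[\mc{A}]_{a\omega_2+b\omega_{n-2}}.$$
Take three copies $(P_s,Q_s)$, $s=1,2,3$.
They consist of six vectors and six covectors in $k^n$.
Since $n>6$, the first fundamental theorem for $\SL_n$ says that $k[W^3]^G$ is generated by the entries of the matrices $X_{st}=Q_sP_t$.
Here $X_{ss}$ vanishes modulo our relations.
By linear reductivity, $R_\Phi$ is a graded quotient of
$$H=k[X_{st}\mid s\neq t]^{\SL_2^6}.$$

These six $2\times 2$ matrices are the edges of a hexagon with one $\SL_2$ at each vertex.
By Cauchy's formula, the polynomial ring on one edge is
$k[\det]\otimes\bigoplus_d S^d(k^2)\otimes S^d(k^2)$.
Invariance at a vertex forces the two adjacent edges to have the same $d$.
So $H$ is free over the ring of the six determinants, with one basis element $\chi_d$ for each $d\geq 0$, of degree $d$ in every matrix.
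The six determinants generate a prime ideal of the polynomial ring, which does not contain $\chi_1$.
So $\chi_1^d$ is a nonzero multiple of $\chi_d$ modulo the determinants.
Hence $H$ is generated by the determinants and $\chi_1$.

By Lemma \ref{L:size}, the determinants map to multiples of $f_1,\dots,f_6$.
The image $\chi$ of $\chi_1$ has weight $(\omega,\omega,\omega)$, so $z\in k\chi+k[f_1,\dots,f_6]$.
The Laurent expansion of $z$ involves cluster variables, so $z$ is transcendental over $k[\mathbf{f}]$.
Therefore $\chi$ can be replaced by $z$, and the proposition follows.
\end{proof}

\begin{remark} For $n=6$ the determinants of six vectors and of six covectors are further invariants.
Their product has the weight of $z$. This is the only point at which our argument distinguishes $n=6$ from $n\geq 7$.
\end{remark}

\subsection{The Obstruction}
\begin{theorem} \label{T:obstruction} Let $n\geq 7$, and let $\Sigma$ be any graded cluster structure on $R$.
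Then $\varrho(\mc{C}(\Sigma))=k[f_1,\dots,f_6]$.
In particular, $z$ is not integral over $\mc{C}(\Sigma)$.
\end{theorem}

\begin{proof} By Proposition \ref{P:volume}, it suffices to show that no cluster variable $y$ of $\mc{C}(\Sigma)$ lies in $R_\Phi$.
Suppose that one does. After mutating $\Sigma$, we may assume that $y\in\by$.
Let $K$ be the quotient field of $k[\mathbf{f}]$.
By Proposition \ref{P:face}, $y=\psi(z)$ for a non-constant polynomial $\psi$ over $K$.
So $z$ is algebraic over $K(y)$.
The field $k(\by)$ is purely transcendental over $K(y)$, so $z\in K(y)$.
Then $K(z)=K(y)$, and $\psi$ has degree one.

Thus $z=ay+b$ with $a,b\in K$, and this is the Laurent expansion of $z$ in $\Sigma$.
We get $\ct_\Sigma(z^2)=b^2=\ct_\Sigma(z)^2$, which contradicts Proposition \ref{P:ct} and Lemma \ref{L:z}.

If $z$ were integral over $\mc{C}(\Sigma)$, then $z=\varrho(z)$ would be integral over $k[f_1,\dots,f_6]$.
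This is impossible by Proposition \ref{P:face}.
\end{proof}

\begin{theorem} \label{T:nonnoeth} If $n\geq 7$, then $\mc{C}_n$ is not Noetherian. In particular, it is not finitely generated.
\end{theorem}

\begin{proof} By Proposition \ref{P:ideal}, $zI\subseteq I$ for a nonzero ideal $I$ of the domain $\mc{C}_n$.
If $I$ were finitely generated, then $z$ would be integral over $\mc{C}_n$, contrary to Theorem \ref{T:obstruction}.
\end{proof}

\section{When $n=6$} \label{S:six}
The rings $\mc{C}_n$ and $R$ are defined over $\mb{Q}$ and have finite-dimensional weight spaces.
So their equality does not depend on $k$, and we take $k=\mb{C}$ from now on.

\subsection{Restriction to the Unipotent Group}
Let $\dot{w}_0\in G$ represent the longest element of the Weyl group. We define $\pi:R\to\mb{C}[U]$ by
$$\pi(g)(u)=g(U,\dot{w}_0U,u\dot{w}_0U).$$
Let $e_i(t)$ be the one-parameter subgroup of the $i$-th simple root.
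For $\phi\in\mb{C}[U]$, let $\ell_i(\phi)$ and $r_i(\phi)$ be the degrees in $t$ of $\phi(e_i(t)u)$ and $\phi(ue_i(t))$.
They are additive on products.
Write $\mu=\sum\mu_i\omega_i$, $\nu=\sum\nu_i\omega_i$ and $i^*=n-i$.
The formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} (see also \cite[Section 2]{BKK}) says that $\pi$ is an isomorphism from $R^{\mu,\nu}:=\bigoplus_\lambda R_{\lambda,\mu,\nu}$ onto
\begin{equation} \label{eq:PRV} \mb{C}[U]^{\mu,\nu}:=\{\phi\mid \ell_i(\phi)\leq\mu_{i^*}\text{ and } r_i(\phi)\leq\nu_{i^*}\text{ for all }i\}.\end{equation}
This space is finite-dimensional.

The function $\pi(x_{i,j,l})$ is, up to sign, the minor of $u$ in the rows $i+1,\dots,i+l$ and the last $l$ columns.
It is $\pm1$ if $j=0$ or $l=0$, and we call these $2(n-1)$ coefficients \emph{invisible}.
The other minors form a standard initial seed of $\mb{C}[U]$, whose quiver is $\Delta_n$ without the invisible vertices \cite{BFZ,GLS2}.

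The signs are harmless.
Indeed, if $M_1+M_2$ is the exchange binomial of $\mb{C}[U]$ at $t$, then $\pi(x_tx_t')=\pm M_1\pm M_2$.
Both expressions are divisible by the irreducible minor at $t$, while $M_1$ is not, so the two signs agree.
Hence $\pi$ takes each $\hy_t$ to its counterpart in $\mb{C}[U]$.
By \eqref{eq:exchange} and \eqref{eq:ymut}, every cluster variable or coefficient of $\mb{C}[U]$ is $\pm\pi(x)$ for a cluster variable or a visible coefficient $x$ of $\mc{C}_n$.
The next lemma uses the idea of minimal lifts from \cite{GLSp,Fr}.

\begin{lemma} \label{L:lift} Suppose that $\phi\in\mb{C}[U]^{\mu,\nu}$ is a product of cluster variables and coefficients of $\mb{C}[U]$.
Then its preimage in $R^{\mu,\nu}$ lies in $\mc{C}_n$.
\end{lemma}

\begin{proof} Multiplying by an invisible coefficient raises one $\mu_i$ or one $\nu_i$ by one, and changes the image under $\pi$ at most by a sign.
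Each $\mu_i$ and $\nu_i$ can be raised in this way.
Let $x\in R^{\mu',\nu'}$ be a cluster variable or a visible coefficient.
Then $\pi(x)$ satisfies all the inequalities \eqref{eq:PRV} for $(\mu',\nu')$ with equality.
Otherwise $x$ would be divisible by an invisible coefficient, whereas $x$ is irreducible by Lemmas \ref{L:size} and \ref{L:prime}.
Since $\ell_i$ and $r_i$ are additive, the preimage of $\phi$ is, up to sign, a product of such $x$ and of invisible coefficients.
\end{proof}

\subsection{The Preprojective Algebra}
Let $\Pi$ be the preprojective algebra of type $A_{5}$, with simple modules $S_i$ and projective covers $P_i$. It is self-injective.
Each $\Pi$-module $M$ defines a function $\varphi_M\in\mb{C}[U]$, with $\varphi_{M\oplus N}=\varphi_M\varphi_N$.
We recall the results that we use.

\smallskip\noindent{\bf (A)} (\cite[Section 3]{Lu}, \cite{GLS1}; see also \cite{BKK}.)
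If $M$ satisfies
\begin{equation} \label{eq:soctop} \hom(S_i,M)\leq\mu_{i^*}\quad\text{and}\quad\hom(M,S_i)\leq\nu_{i^*}\quad\text{for all } i,\end{equation}
then $\varphi_M\in\mb{C}[U]^{\mu,\nu}$.
Take the irreducible components of the varieties of $\Pi$-modules whose general module satisfies \eqref{eq:soctop}.
The functions $\varphi_M$ of these general modules form a basis of $\mb{C}[U]^{\mu,\nu}$.
A module has an open orbit if and only if it is rigid.

\smallskip\noindent{\bf (B)} (\cite{GLS1}, \cite[Theorem 5.15]{Am}; see also \cite[Section 3]{BG} and \cite{YZ}.)
The stable category of $\Pi$ is triangle equivalent to the cluster category
$$\mc{D}=D^b(\op{coh}\mb{X})/\tau^{-1}[1]$$
of the weighted projective line $\mb{X}$ of type $(2,3,6)$.
It is $2$-Calabi-Yau, with $\tau\cong[1]$ the inverse of the syzygy functor.
Its indecomposable objects are the indecomposable sheaves.
They lie in tubes: for each slope in $\mb{Q}\cup\{\infty\}$ there are three tubes of ranks $2,3,6$, and all other tubes have rank one.
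For each slope, some autoequivalence of $D^b(\op{coh}\mb{X})$ takes the sheaves of that slope to those of finite length \cite{GL,LM}.

\smallskip\noindent{\bf (C)} (\cite[Theorem 8.8]{BKL}, \cite{GLS2}.)
The exchange graph of cluster-tilting objects of $\mc{D}$ is connected.
Consequently every basic cluster-tilting $\Pi$-module gives an extended cluster of $\mb{C}[U]$, and $\varphi_M$ is a cluster variable or a coefficient for every indecomposable rigid $M$.

\smallskip\noindent{\bf (D)} (\cite{GLS2}, \cite[Theorem 4]{GLS3}.)
Let $T=\bigoplus_jT_j$ be a basic cluster-tilting module.
The matrix $(\hom(T_i,T_j))$ is invertible, and every module $M$ has a resolution $0\to T''\to T'\to M\to 0$ with $T',T''\in\op{add}T$.
In the seed of $T$, the function $\varphi_M$ is a Laurent monomial times a polynomial in the $\hy_t$ with constant term $1$.
The exponent of this monomial is an invertible linear function of
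$$h(M):=(\hom(T_j,M))_j.$$
In particular, modules with distinct $h(M)$ have linearly independent $\varphi_M$ (cf.\ \cite[Lemma 5.5]{F1}).

\begin{definition} An indecomposable $\Pi$-module $N$ is \emph{admissible} if it is projective, or if $\tau^2N\not\cong N$ in $\mc{D}$.
\end{definition}

\noindent A non-projective admissible module lies in a tube of rank $3$ or $6$, and its shifts are again admissible.

\begin{lemma} \label{L:admissible} The simple modules are admissible.
There is a basic cluster-tilting module $T$ all of whose indecomposable summands are admissible.
\end{lemma}

\begin{proof} The standard resolution $P_i\to\bigoplus_{|i-j|=1}P_j\to P_i\to S_i\to 0$ shows that the second syzygy of $S_i$ is $P_i/\op{soc}P_i$, which is not simple.
For $T$ we take the canonical tilting bundle of $\mb{X}$, which is cluster-tilting in $\mc{D}$ \cite{BKL}, together with the projective modules.
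Its summands in $\mc{D}$ are line bundles, and these have $\tau$-period $6$.
\end{proof}

\noindent We fix such a $T$, and use it to define $h$.

\subsection{Replacing General Modules}
\begin{lemma} \label{L:replace} Let $M$ be an indecomposable module in a tube of rank one.
There is a direct sum $X$ of indecomposable rigid modules with $h(X)=h(M)$, and with the same socle and top as $M$.
\end{lemma}

\begin{proof} By (B), we may assume that $M$ is a sheaf of length $d$ at an ordinary point of $\mb{X}$.
So $M$ is the cokernel of a map $s^d:\mc{O}\to\mc{O}(d\vec{c})$.
Let $\xi:\mc{O}\to\mc{O}(\vec{x})$ be the section vanishing at the point of weight two, so that $2\vec{x}=\vec{c}$. We put
$$L=\bigoplus_{j=0}^{2d-1}\mc{O}(j\vec{x}),\qquad L'=\bigoplus_{j=1}^{2d}\mc{O}(j\vec{x}).$$
Let $\alpha:L\to L'$ be $s^d$ on $\mc{O}$ and the identity on the other summands.
Let $\beta:L\to L'$ be multiplication by $\xi$ on each summand.
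Both maps are injective, and the cokernel of $\alpha$ is $M$.
The cokernel $X$ of $\beta$ is a direct sum of simple sheaves in the tube of rank two, each of which is rigid.
We regard all these objects as $\Pi$-modules without projective summands.

Let $N$ be non-projective and admissible, regarded as a sheaf. We have, naturally in the sheaf $L$,
$$\Hom_{\mc{D}}(N,L)=\Hom_{\mb{X}}(N,L)\oplus\Ext^1_{\mb{X}}(N,\tau^{-1}L).$$
The map induced by $\alpha$ is injective on the first summand.
On the second its cokernel is $\Ext^1_{\mb{X}}(N,\tau^{-1}M)\cong D\Hom_{\mb{X}}(\tau^{-1}M,\tau N)$.
This vanishes, because $N$ is a vector bundle or is supported at a point of weight $3$ or $6$.
The same applies to $\beta$.
So $\Hom_{\mc{D}}(N,\alpha)$ and $\Hom_{\mc{D}}(N,\beta)$ have the same rank.
Applying this also to $N[-1]$, we get from the long exact sequences that
\begin{equation} \label{eq:stable} \hom_{\mc{D}}(N,M)=\hom_{\mc{D}}(N,X).\end{equation}

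Since $M$ and $X$ have no projective summands, no nonzero map between them and a simple module factors through a projective.
Hence
$$\hom_\Pi(S_i,M)=\hom_{\mc{D}}(S_i,M),\qquad \hom_\Pi(M,S_i)=\hom_{\mc{D}}(S_i[-2],M),$$
and likewise for $X$.
By Lemma \ref{L:admissible} and \eqref{eq:stable}, $M$ and $X$ have the same socle and top.

The maps $\alpha[1]$ and $\beta[1]$ are elements of $\Ext^1_\Pi(L[1],L')$. They give exact sequences of modules
$$0\to L'\to M\oplus P\to L[1]\to 0,\qquad 0\to L'\to X\oplus P'\to L[1]\to 0$$
with $P$ and $P'$ projective.
We apply $\Hom_\Pi(N,-)$ for an admissible $N$.
If $N$ is projective, then the two connecting maps vanish.
Otherwise their ranks are those of $\Hom_{\mc{D}}(N[-1],\alpha)$ and $\Hom_{\mc{D}}(N[-1],\beta)$, which are equal.
Thus
$$\hom_\Pi(N,M\oplus P)=\hom_\Pi(N,X\oplus P').$$
Taking $N=S_i$, we see that the injective modules $P$ and $P'$ have the same socle, so $P\cong P'$.
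Taking $N=T_j$, we conclude that $h(M)=h(X)$.
\end{proof}

\begin{lemma} \label{L:general} Let $Z$ be an irreducible component of a variety of $\Pi$-modules.
Every dense open subset of $Z$ contains a module each of whose indecomposable summands is rigid or lies in a tube of rank one.
\end{lemma}

\begin{proof} By \cite[Theorem 1.1]{CBS}, $Z$ is the closure of $Z_1\oplus\cdots\oplus Z_m$ for components $Z_j$ whose general modules are indecomposable.
The tuples of indecomposable modules whose direct sum is isomorphic to a module in the given open set contain a dense open subset of $Z_1\times\cdots\times Z_m$.
If $Z_j$ has a dense orbit, we choose the $j$-th module in it, and this module is rigid.
Otherwise all orbits in $Z_j$ have smaller dimension.
By (B), only countably many indecomposable modules lie outside the tubes of rank one.
Since $\mb{C}$ is uncountable, we can avoid their orbits in all such $Z_j$ at once.
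\end{proof}

\begin{lemma} \label{L:distinct} If $h(M_1)=h(M_2)$, then $M_1$ and $M_2$ lie in a common irreducible component.
\end{lemma}

\begin{proof} Take resolutions $0\to T_a''\to T_a'\to M_a\to 0$ for $a=1,2$ as in (D).
They remain exact under $\Hom(T,-)$ because $T$ is rigid.
Since $(\hom(T_i,T_j))$ is invertible, $T_1'\oplus T_2''\cong T_2'\oplus T_1''$.
So both $M_1$ and $M_2$ are cokernels of injective maps $T_1''\oplus T_2''\to T_1'\oplus T_2''$.
These maps form an open subset of a vector space.
Hence their cokernels, with all choices of bases, form an irreducible family.
\end{proof}

\begin{theorem} \label{T:six} For $n=6$ we have $R=\mc{C}_6$.
\end{theorem}

\begin{proof} Fix $\mu$ and $\nu$, and let $Z$ run through the components whose general module satisfies \eqref{eq:soctop}.
By (A), their number is $\dim R^{\mu,\nu}$.
In each $Z$ we choose a module $M_Z$ as in Lemma \ref{L:general} which satisfies \eqref{eq:soctop} and lies in no other component.
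We replace its summands in tubes of rank one using Lemma \ref{L:replace}.
The result is a direct sum $X_Z$ of indecomposable rigid modules which satisfies \eqref{eq:soctop} and has $h(X_Z)=h(M_Z)$.

By Lemma \ref{L:distinct} and (D), the functions $\varphi_{X_Z}$ are linearly independent.
So they form a basis of $\mb{C}[U]^{\mu,\nu}$.
By (C), each is a product of cluster variables and coefficients.
Lemma \ref{L:lift} now gives $R^{\mu,\nu}\subseteq\mc{C}_6$.
\end{proof}

\subsection{Main Theorem}
\begin{theorem} \label{T:main} For $n\geq 2$ the following are equivalent:
{\rm (1)} $n\leq 6$;
{\rm (2)} $R=\mc{C}_n$;
{\rm (3)} $\mc{C}_n$ is Noetherian;
{\rm (4)} $R$ is integral over $\mc{C}_n$;
{\rm (5)} $R=\mc{C}(\Sigma)$ for some graded seed $\Sigma$ of full rank.
\end{theorem}

\begin{proof} By Theorems \ref{T:Fei} and \ref{T:six}, (1) implies (2).
Since $R$ is finitely generated and the hive seed is graded of full rank, (2) implies (3), (4) and (5).
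If $n\geq 7$, then (3) fails by Theorem \ref{T:nonnoeth}, while (4) and (5) fail by Theorem \ref{T:obstruction}.
\end{proof}

\noindent In particular, the hive seed yields a minimal cluster generating set of $\SI_{\beta_n}(T_n)$ in the sense of \cite[Section 9]{F1} exactly when $n\leq 6$.

\section{Other Simply-laced Types} \label{S:DE}
Let $G$ now be any simply-laced, simply connected simple group, and let $R_G=\mb{C}[(G/U)^3]^G$.
The map $\pi$, the description \eqref{eq:PRV} and the facts in (A) remain valid, with $\omega_{i^*}=-w_0\omega_i$.
In \cite{F3}, $R_G$ is identified with the upper cluster algebra of a graded seed which lifts a standard seed of $\mb{C}[U]$ along $\pi$.
By \cite{GLS2}, each of its cluster variables and coefficients restricts to $\pm\varphi_M$ for a rigid, possibly zero, module $M$ over the preprojective algebra of $G$.

\begin{proposition} \label{P:DE} If $G$ is of type $D$ or $E$, then the cluster algebra of this seed is strictly contained in $R_G$.
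\end{proposition}

\begin{proof} The highest root $\theta$ is a fundamental weight $\omega_j$ with $j^*=j$.
The weight $(\theta,\theta,\theta)$ occurs in $R_G$, because of the invariant $\langle[a,b],c\rangle$ on the Lie algebra.
It has size $3$, and every nonzero weight of $R_G$ has size at least $2$.
So if $R_G$ is the cluster algebra, then some cluster variable or coefficient has this weight.
It restricts to $\pm\varphi_M$ for a rigid $M$ of dimension vector $\theta$.
By \eqref{eq:PRV} and (A), both the socle and the top of $M$ are $S_j$.
As $M\neq S_j$, the composite $M\to S_j\to M$ shows that $\dim\End(M)\geq 2$.
Crawley-Boevey's formula \cite[Lemma 1]{CB} gives
$$\dim\Ext^1(M,M)=2\dim\End(M)-(\theta,\theta)\geq 2,$$
a contradiction.
\end{proof}

\noindent So among the simply-laced groups, these cluster variables and coefficients generate $R_G$ exactly for $G=\SL_n$ with $n\leq 6$.

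The hypotheses on $\Sigma$ in Theorem \ref{T:main}.(5) are those under which semi-invariant rings are studied in \cite{F2}.
We used the full rank to count the coefficients in Proposition \ref{P:volume}, and we have not been able to remove either hypothesis.

\begin{problem} For $n\geq 7$, can $\SI_{\beta_n}(T_n)$ be the cluster algebra of a seed which is not graded, or not of full rank?
\end{problem}

\end{document}
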